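# The perverse homotopy heart over an arbitrary base, with integral coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be any noetherian scheme of finite dimension. We prove that the perverse homotopy t-structure on $\mathrm{SH}(S)$ is detected on fields, and that its heart is the category of Milnor–Witt cycle modules over $S$. No prime is inverted and no resolution of singularities is used. The base may have mixed characteristic, and it need not be excellent or catenary.

## 1. Introduction

Throughout, $S$ is a noetherian scheme and $\delta\colon S\to\mathbb Z$ is a bounded function that strictly decreases under proper specialization. Every noetherian scheme of finite dimension has one, for example $\delta(s)=\dim\overline{\{s\}}$. Any dimension function on such a scheme is also allowed.

An *$S$-scheme* is separated and of finite type over $S$. An *$S$-field* is a finitely generated extension $K$ of a residue field $k(s)$, and we put $\delta(K)=\delta(s)+\operatorname{trdeg}(K/k(s))$. On an $S$-scheme $X$ we put $\delta(x)=\delta(k(x))$ and $\delta(X)=\max_x\delta(x)$.

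Write $\mathbb G=\Sigma^\infty(\mathbf G_m,1)$, $T=\Sigma^\infty(\mathbf A^1/\mathbf G_m)\simeq\Sigma\mathbb G$, and $E_q=T^q\wedge E$. The *perverse homotopy t-structure* of Ayoub and Bondarko–Déglise has as nonnegative part the subcategory $\mathrm{SH}(S)_{\ge0}$ generated under colimits and extensions by
$$\Sigma^{\delta(X)}\mathbb G^n\wedge f_!\mathbf 1_X\qquad(f\colon X\to S\text{ an $S$-scheme},\ n\in\mathbb Z).$$
Let $B_q(X,E)=\operatorname{map}(\mathbf 1_X,f^!E_q)$ be the Borel–Moore homology spectrum. For an $S$-field $K$, let $B_q(K,E)$ be its colimit over the dense open subsets of an integral $S$-scheme with function field $K$.

### Previous results

Over a perfect field, the heart was identified with cycle modules by Déglise [Dég11] for motives and by Feld [Fel21] for $\mathrm{SH}$. Ayoub conjectured the analogue for motives over bases of characteristic zero (see the introduction of [DFJ22]).

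Bondarko and Déglise [BD17, §3.3] proved that the t-structure is detected on fields, over excellent bases and under a resolution hypothesis. That hypothesis is available

1. over a field, after inverting its exponential characteristic;
2. with rational coefficients, for schemes essentially of finite type over an excellent scheme of dimension at most 3.

Under the same hypothesis, Déglise, Feld and Jin [DFJ22, Theorem 4.1.6] state that the heart of the $\mathbf A^1$-derived category is the category of homological Milnor–Witt cycle modules. Their argument rests on a theory of sheaves with specializations, which they sketch. Their later papers develop these modules over general bases [DFJ25] and construct homotopy coherent Gysin maps [DFJ26]. To my knowledge, no complete proof of the equivalence over a general base has appeared, even in cases 1 and 2.

### New results

**Theorem A.** *An object $E\in\mathrm{SH}(S)$ is nonnegative (resp. nonpositive) if and only if $\pi_nB_q(K,E)=0$ for all $S$-fields $K$, all $q$, and all $n<q+\delta(K)$ (resp. $n>q+\delta(K)$). The t-structure is nondegenerate, and $f^!$ is t-exact for every $S$-scheme $f\colon X\to S$.*

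Let $\mathrm{MW}(S)$ be the category of Milnor–Witt cycle modules (Definition 4.1).

**Theorem B.** *The Rost transform $(RE)_n(K)=\pi_nB_{n-\delta(K)}(K,E)$ is an equivalence*
$$R\colon \mathrm{SH}(S)^\heartsuit\xrightarrow{\ \sim\ }\mathrm{MW}(S).$$

**Corollary C.**

1. *For every commutative ring $\Lambda$, the heart of $\mathrm D_{\mathbf A^1}(S,\Lambda)$ is the category of $\Lambda$-linear Milnor–Witt cycle modules.*
2. *For modules over $\mathrm{MGL}$, or over Spitzweck's motivic cohomology spectrum $\mathrm M\mathbb Z$, the heart is the category of cycle modules on which $\eta$ acts by zero.*
3. *If $S$ is excellent and $\delta$ is a dimension function, then $\mathrm{MW}(S)$ is equivalent to the category of homological Milnor–Witt cycle modules of [DFJ22], with the conventions stated in §9.*

Thus the main equivalence of [DFJ22] holds without the resolution hypothesis and with arbitrary coefficients. Ayoub's conjecture, with cycle modules axiomatized as in [DFJ22, §5.2], holds integrally in all characteristics. For instance, $S=\operatorname{Spec}\mathbb Z$ with integral coefficients lies outside cases 1 and 2.

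### Method

For Theorem A we replace resolution of singularities by the shifted stable connectivity theorem.

For Theorem B the difficulty is to make cycle complexes coherently functorial for all morphisms of smooth schemes. We show that the spaces in which these pullbacks live are discrete (Lemma 6.1). So pullbacks can be defined in local coordinates, and all higher coherences are automatic. This is in the spirit of the gluing of perverse sheaves in [BBD].

The Rost transform and the use of filtered objects in §5 come from [DFJ22]. The calculations with cycle complexes adapt those of Rost [Ros96].

## 2. Preliminaries

We use the six operations on $\mathrm{SH}$ and its continuity [Ayo07, CD19]. A spectrum is *$n$-connective* if $\pi_i=0$ for $i<n$, and *$n$-truncated* if $\pi_i=0$ for $i>n$. Chain complexes are viewed as spectra. Suspensions are on the left, so boundary maps anticommute with operators of odd degree. "Sheaf" means Nisnevich sheaf of spectra.

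**Supports.** If $y\in\overline{\{x\}}$ in an $S$-scheme $X$, the dimension inequality for finite type morphisms gives
$$\dim\mathcal O_{\overline{\{x\}},y}\le\delta(x)-\delta(y).$$
So $\delta$ strictly decreases under proper specialization on $X$.

For a sheaf $F$ on $X$, put
$$\Gamma_xF=\operatorname*{colim}_{U\ni x}\operatorname{fib}\big(F(U)\to F(U\smallsetminus\overline{\{x\}})\big).$$
Sections supported in closed subsets $Z$ with $\delta(Z)\le a$ give a finite filtration of $F(X)$, with graded pieces $\bigoplus_{\delta(x)=a}\Gamma_xF$. For $F=B_q(-,E)$, localization gives $\Gamma_xF=B_q(k(x),E)$.

**Smooth schemes.** If $X$ is smooth over $S$ of relative dimension $e$, put $\ell(x)=\delta(x)-e$. Then $\ell(x)\le\delta(s)$ when $x$ lies over $s$. On smooth schemes we index the support filtration by $\ell$, so that smooth pullbacks preserve it.

Let $F^E_q$ be the sheaf $X\mapsto\operatorname{map}(\Sigma^\infty X_+,E_q)$ on $\mathrm{Sm}_S$. Smooth purity and a local basis of $\Omega_{X/S}$ give
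$$\Gamma_xF_q^E\simeq B_{q-e}(k(x),E).\tag{2.1}$$
Every $S$-field is the residue field of a point of a smooth $S$-scheme, for instance an affine space.

**Units.** A unit $u$ on $X$ defines $[u]\colon\Sigma\mathbf 1_X\to T$, and hence $[u]\colon\Sigma F_q^E|_X\to F^E_{q+1}|_X$.

Let $\Omega_{\mathbb G}F$ be the summand of $F(-\times\mathbf G_m)$ killed by the unit section. Then $\mathrm{SH}(S)$ is the ∞-category of sequences $(F_q)_{q\in\mathbb Z}$ of $\mathbf A^1$-invariant sheaves with equivalences $\sigma_q\colon\Sigma F_q\to\Omega_{\mathbb G}F_{q+1}$. The object $E$ corresponds to $(F^E_q)$. If $t$ is the coordinate of $\mathbf G_m$, then
$$\sigma_q=[t]\circ\mathrm{pr}^*,\qquad [u]=(\mathrm{id},u)^*\circ\sigma_q.\tag{2.2}$$

Let $p\colon\mathbf A^1_X\to X$ have zero section $i$, with open complement $j$. For $A\in\mathrm{SH}(X)$, the composite
$$\Sigma A\to p_*j_*j^*p^*\Sigma A\xrightarrow{[t]}p_*j_*j^*p^*(T\wedge A)\xrightarrow{\partial}\Sigma\, i^!p^*(T\wedge A)\tag{2.3}$$
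is an equivalence. Indeed, the third term is $(T\wedge A)\oplus\Sigma A$. The first two arrows include the second summand, and $\partial$ is the cofibre of the inclusion of the first.

## 3. Proof of Theorem A

The following is a form of the shifted stable connectivity theorem [Dru22]. We include a short proof, in the manner of Ayoub and of Bouis–Kundu [BK25].

**Lemma 3.1.** *If $Y$ is noetherian of finite dimension, then $\operatorname{map}_{\mathrm{SH}(Y)}(\mathbf 1,\mathbb G^n)$ is $(-\dim Y)$-connective for every $n\in\mathbb Z$.*

*Proof.* Extend presheaves of spectra on $\mathrm{Sm}_Y$ to essentially smooth schemes by filtered colimits. Call $F$ *good* if $F(U)$ is $(-\dim U)$-connective for every nonempty noetherian essentially smooth $U$. Connective presheaves are good, and so are filtered colimits of good presheaves.

Let $F$ be good. The $k$-th layer of the skeleton filtration of $\operatorname{Sing}F(U)=|F(U\times\Delta^\bullet)|$ is a retract of $\Sigma^kF(U\times\Delta^k)$. Hence $\operatorname{Sing}F$ is good.

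The sheafification $F'$ of $F$ is also good, by induction on $\dim U$. Let $u\in U$ and $c=\dim\mathcal O_{U,u}$. By excision,
$$\Gamma_uF'=\operatorname{fib}\big(F(U_u^h)\to F'(U^h_u\smallsetminus u)\big).$$
The source is $(-c)$-connective, and the target is $(1-c)$-connective by induction. So $\Gamma_uF'$ is $(-c)$-connective. The filtration by codimension now gives the claim for $F'(U)$.

It follows that motivic localization $L$ preserves good presheaves. The spectrum in the lemma is a colimit, over $k\gg0$, of retracts of
$$\Sigma^k\big(L\Sigma^\infty_{S^1}\mathbf G_m^{\wedge(n+k)}\big)\big((\mathbf P^1)^k\times Y\big).$$
Each of these is $(-\dim Y)$-connective. ∎

*Proof of Theorem A.* Call the two conditions on fields *pointwise* nonnegativity and nonpositivity.

By definition, $E$ is nonpositive exactly when every $B_q(X,E)$ is $(q+\delta(X))$-truncated. This is equivalent to pointwise nonpositivity: pass to colimits in one direction, and use the support filtration in the other. By (2.1) and the support filtration, an object with all $B_q(K,E)=0$ is zero.

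By (2.1), pointwise nonnegative objects are closed under colimits and extensions. We show that they include each generator $G=\Sigma^{\delta(X)}\mathbb G^n\wedge f_!\mathbf 1_X$. Choose a compactification $\bar X$ in which $X$ is dense. Then $\delta(\bar X)=\delta(X)$ and $\delta(\bar X\smallsetminus X)\le\delta(X)-1$. By the localization sequence we may therefore assume that $f$ is proper.

Let $Y$ be smooth of relative dimension $e$ and let $y\in Y$. Put $X'=X\times_S\operatorname{Spec}\mathcal O_{Y,y}$, and let $X''\subset X'$ be the complement of the fibre over $y$. By base change and continuity,
$$\Gamma_yF_q^G=\Sigma^{\delta(X)+q}\operatorname{fib}\big(\operatorname{map}(\mathbf 1_{X'},\mathbb G^{n+q})\to\operatorname{map}(\mathbf 1_{X''},\mathbb G^{n+q})\big).$$
On $X'$ the function $\delta$ takes values in $[\delta(y),\delta(X)+e]$, and on $X''$ it exceeds $\delta(y)$. With $c=\delta(X)-\ell(y)$, we get $\dim X'\le c$ and $\dim X''\le c-1$. By Lemma 3.1, $\Gamma_yF^G_q$ is $(q+\ell(y))$-connective. By (2.1), $G$ is pointwise nonnegative.

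Conversely, let $E$ be pointwise nonnegative. Then so is $\tau_{<0}E=\operatorname{cofib}(\tau_{\ge0}E\to E)$. This object is also pointwise negative, so it is zero. The last two assertions follow at once from the pointwise description. ∎

## 4. Cycle modules

We use the following identities in $K_*^{MW}$ [Mor12, §3.1]. The elements $\eta$ and $\langle u\rangle=1+\eta[u]$ are central, $\langle u^2\rangle=1$, $[1]=0$, and
$$[uv]=[u]+\langle u\rangle[v],\qquad [u][v]=-\langle-1\rangle[v][u],\qquad\langle u\rangle[u]=\langle-1\rangle[u].$$

A *trait* is a local ring $\mathcal O=\mathcal O_{X,x}$, where $X$ is an integral $S$-scheme and $\delta(x)=\delta(X)-1$. It has dimension one and may be singular. A *volume form* for a smooth morphism of relative dimension $r$, or for a separable extension of transcendence degree $r$, is a generator of the relative $\Omega^r$.

Consider the following data, compatible with isomorphisms:

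- a graded $K^{MW}_*(K)$-module $M_*(K)$ for each $S$-field $K$;
- homomorphisms $\operatorname{tr}\colon M_n(L)\to M_n(K)$ for $L/K$ finite;
- homomorphisms $\operatorname{res}_v\colon M_n(K)\to M_n(L)$ for $L/K$ separable with volume form $v$;
- homomorphisms $\partial_{\mathcal O}\colon M_n(\operatorname{Frac}\mathcal O)\to M_{n-1}(\kappa)$ for each trait $\mathcal O$ with residue field $\kappa$.

For an $S$-scheme $X$ put $C(X)=\bigoplus_{x\in X}M_*(k(x))$. Let $d$ be the matrix of the residues of the traits $\mathcal O_{\overline{\{x\}},y}$. Transfers at points with finite residue extension define pushforwards $f_*$. For $p$ smooth with volume form $v$, restriction to the generic points of the fibres defines $p_v^*$. For étale $p$ we take $v=1$.

**Definition 4.1.** These data form a *Milnor–Witt cycle module* if:

- **(M1)** Transfers are transitive, $\operatorname{res}_{v'}\operatorname{res}_v=\operatorname{res}_{v\wedge v'}$, and $\operatorname{res}_{uv}=\langle u\rangle\operatorname{res}_v$. For the trivial extension, $\operatorname{tr}=\operatorname{res}_1=\mathrm{id}$.
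- **(M2)** For homogeneous $\alpha\in K^{MW}_*(K)$, we have $\operatorname{tr}\alpha=\alpha\operatorname{tr}$ and $\operatorname{res}_v\alpha=\langle-1\rangle^{r\deg\alpha}\alpha\operatorname{res}_v$, where $r=\operatorname{trdeg}(L/K)$.
- **(M3)** $\partial_{\mathcal O}[u]=-[\bar u]\partial_{\mathcal O}$ for $u\in\mathcal O^\times$, and $\partial_{\mathcal O}\eta=-\eta\partial_{\mathcal O}$.
- **(M4)** For $K(t)/K$, we have $\partial_{t=0}\circ[t]\circ\operatorname{res}_{dt}=\mathrm{id}$.
- **(M5)** Each element of $C(X)$ has finitely many nonzero residues, and $d^2=0$.
- **(M6)** Finite pushforwards and smooth pullbacks commute with $d$.

Morphisms are graded linear maps commuting with the data. The factor in (M2) is the Koszul sign of the determinant line, placed in degree $r$.

Fix such an $M$. For $Z\subset X$ closed, let $\partial_Z\colon C(X\smallsetminus Z)\to C(Z)$ be the corresponding component of $d$. For a function $t$ on $X$, let $j$ be the inclusion of $X\smallsetminus V(t)$, and put
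$$\mathrm{sp}_t=\partial_{V(t)}\circ[t]\circ j^*\colon C(X)\to C(V(t)).$$
This is a chain map. For $u$ a unit on $X$ and $p$ smooth of relative dimension $r$, the axioms give
$$\mathrm{sp}_t\langle u\rangle=\langle u\rangle\mathrm{sp}_t,\qquad \mathrm{sp}_t[u]=\langle-1\rangle[u]\,\mathrm{sp}_t,\qquad \mathrm{sp}_t\,p_v^*=\langle-1\rangle^rp_v^*\,\mathrm{sp}_t.\tag{4.1}$$
If $h\colon W\to Z$ is smooth with volume form $dt$, then
$$\mathrm{sp}_t\,h^*_{dt}\ \text{ is the pullback along the étale map }V(t)\to Z.\tag{4.2}$$
Indeed, $(h,t)\colon W\to\mathbf A^1_Z$ is étale, and for $W=\mathbf A^1_Z$ this is (M4).

**Lemma 4.2.** *Pushforward along $\mathbf P^1_X\to X$ commutes with $d$.*

*Proof.* Consider an element $\rho$ at a point $y$ over $x$. Suppose first that $y$ is closed in its fibre. Then $\overline{\{y\}}\to\overline{\{x\}}$ is proper, with finite fibre over each $x'$ such that $\delta(x')=\delta(x)-1$. It is therefore finite near $x'$, and (M6) applies.

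Otherwise $\rho\in M(K(t))$ with $K=k(x)$, and we must show that $\sum_z\operatorname{tr}\partial_z\rho=0$, summed over the closed points of $\mathbf P^1_K$. Let $h\colon\mathbf A^2_K\smallsetminus0\to\mathbf P^1_K$ be given by $t=a/b$, with volume form $v=da/a=db/b$. Put $\beta=[b]h_v^*\rho$. By (M3) and (M6), $\beta$ has residues only along the curves $h^{-1}(z)$.

For $z\ne\infty$ this residue is $-\langle-1\rangle[b]\operatorname{res}_{db}\partial_z\rho$. The closure of $h^{-1}(z)$ has normalization $\operatorname{Spec}k(z)[b]$. So the further residue at the origin is $-\langle-1\rangle\operatorname{tr}\partial_z\rho$.

For $z=\infty$, write
$$\beta=\langle-1\rangle\big([a]\operatorname{res}_{da}\rho+\operatorname{res}_{da}([t^{-1}]\rho)\big).$$
The iterated residues of the two terms are $-\langle-1\rangle\partial_\infty\rho$ and $0$. The component of $d^2\beta=0$ at the origin is now the required identity. ∎

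**Lemma 4.3.** *Writing $p$ for the projections, the following maps are quasi-isomorphisms:*
$$p_{dt}^*\colon C(X)\to C(\mathbf A^1_X),\qquad (p_{dt}^*,[t]p_{dt}^*)\colon C(X)\oplus\Sigma C(X)\to C(X\times\mathbf G_m).$$

*Proof.* The first map has left inverse $\mathrm{sp}_t$. For surjectivity on homology, let $z$ be a cycle on $\mathbf A^1_X$.

Let $P=\mathbf A^1\times\mathbf P^1\times X$ have coordinates $(a,t)$ and projections $g\colon P\to\mathbf P^1_X$ and $\pi\colon P\to\mathbf A^1_X$. The divisors $\Delta=\{a=t\}$ and $D=\{t=\infty\}$ are disjoint, and $\beta=[a-t]g^*_{da}z$ is a cycle on their complement. By Lemma 4.2, $\pi_*\partial_\Delta\beta+\pi_*\partial_D\beta$ is a boundary.

The first term is $z$, by (4.2). Near $D$ we have $a-t=(1-a/t)(-t)$, and the unit $1-a/t$ equals $1$ on $D$. Hence the second term is $\langle-1\rangle p^*_{da}\partial_\infty([-t]z)$, the pullback of a cycle on $X$.

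The second assertion follows from the exact sequence $0\to C(X)\to C(\mathbf A^1_X)\to C(X\times\mathbf G_m)\to0$, whose connecting map is split by $[t]p^*_{dt}$. ∎

The next lemma is Quillen's argument over a base, as in Gillet–Levine [GL87]. See [BHP22] and [DKØ24] for related results.

**Lemma 4.4.** *Let $X$ be smooth over $S$, and let $x\in X$ lie over $s$. A cycle $z\in C(X)$ supported at points with $\ell<\delta(s)$ becomes a boundary on a Nisnevich neighbourhood of $x$.*

*Proof.* Let $Z$ be the closure of the support. We may assume that $x\in Z$ and that $X$ is affine of relative dimension $e$. The generic points of $X_s$ have $\ell=\delta(s)$, so $Z_s$ is nowhere dense in $X_s$.

Quillen's presentation lemma [Qui73, §7, Lemma 5.12], valid over any field, gives a map $X_s\to\mathbf A^{e-1}_s$ that is smooth at $x$ and finite on $Z_s$. Lift its coordinates and shrink $X$. We obtain a smooth map $X\to\mathbf A_S^{e-1}$ that is quasi-finite on $Z$.

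Put $W=X\times_{\mathbf A_S^{e-1}}Z$. The projection $g\colon W\to X$ is quasi-finite. The projection $h\colon W\to Z$ is smooth of relative dimension one and has the diagonal section $\Delta$.

We use the structure of quasi-finite schemes over a henselian local ring. It gives a Nisnevich neighbourhood $(X',x')$ and an open $W'\subset W\times_XX'$, finite over $X'$, whose only point over $x'$ is $\Delta(x')$. Shrinking $X'$, we may assume that $W'$ contains $\Delta(Z')$, where $Z'=Z\times_XX'$.

The closed subscheme $\Delta(Z')$ is étale over $Z$. So near $\Delta(x')$ it is cut out by a function $t$ such that $dt$ is a volume form for $h$. By finiteness, this holds on all of $W'$ after shrinking $X'$ again. By (4.2) and (M6), the boundary of $g_*([t]h^*_{dt}z)$ is $z|_{X'}$. ∎

**Complexes on smooth schemes.** For $X$ smooth of relative dimension $e$, put $\omega=\Omega^e_{X/S}$ and
$$\mathcal C^M_q(X)_n=\bigoplus_{\ell(x)=n-q}M_n(k(x))\otimes_{\mathbb Z[k(x)^\times]}\mathbb Z[\omega(x)\smallsetminus0],$$
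where $u$ acts on $M$ by $\langle u\rangle$. Using local volume forms $w$ and $v$, define
$$d(m\otimes w)=dm\otimes w,\qquad p^*(m\otimes w)=p_v^*m\otimes(w\wedge v),$$
$$\alpha\star(m\otimes w)=\langle-1\rangle^{e\deg\alpha}\alpha m\otimes w.$$
These do not depend on the choices. Smooth pullbacks are functorial, $\star$-linear chain maps. A unit gives a chain map $[u]\star\colon\Sigma\mathcal C^M_q(X)\to\mathcal C^M_{q+1}(X)$.

Restriction to an open subset is surjective, and its kernel is the sum over the points of the complement. Hence $\mathcal C^M_q$ satisfies Nisnevich excision. It defines a sheaf $\mathcal C_q^M|_X$ on the small site of $X$, whose $\Gamma_x$ is the summand at $x$.

**Lemma 4.5.** *Morphisms $M\to M'$ correspond bijectively to families of chain maps $\phi\colon\mathcal C^M_q(X)\to\mathcal C^{M'}_q(X)$, for $X\in\mathrm{Sm}_S$ and $q\in\mathbb Z$, that commute with smooth pullbacks and with the operators $[u]\star$.*

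*Proof.* Injectivity holds because every $S$-field occurs on a smooth scheme. Let $\phi$ be such a family. Restricting to $X\smallsetminus\overline{\{x\}}$ shows that $\phi$ preserves the summand at $x$.

On $X\times\mathbf G_m^2$, with coordinates $a,b$, we have
$$([ab]-[a]-[b])\star p^*m=[a][b]\star p^*(\eta\star m).$$
The map $[a][b]\star p^*$ is injective by (M4), so $\phi$ commutes with $\eta\star$. Every element of $k(x)^\times$ lifts to a unit near $x$. Thus $\phi$ is induced by $K^{MW}_*(k(x))$-linear maps $\psi_x\colon M(k(x))\to M'(k(x))$, which commute with $d$ and $p_v^*$.

Suppose that $Y\to X$ is smooth and sends $y$ to $x$, with $k(y)=k(x)$. We claim that $\psi_y=\psi_x$. This is clear for étale maps. For $Y=\mathbf A^1_X$, shrink $X$ and translate the coordinate $t$ so that $t(y)=0$; then the claim follows from (M4). Locally, every smooth map is a composite of these two kinds.

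Two realizations of an $S$-field $K$ can be compared in the product of the ambient schemes. So $\psi$ depends only on $K$.

Every trait occurs inside a smooth scheme, so $\psi$ commutes with residues. Purely transcendental extensions and finite separable extensions are realized by smooth maps, so $\psi$ commutes with restrictions.

For transfers it suffices to treat $L=k(z)$, with $z$ a closed point of $\mathbf A^1_K$. By Lemma 4.3, each $m\in M(L)$ is the boundary on $\mathbf A^1_K$ of some $\rho\in M(K(t))$. By Lemma 4.2, $\operatorname{tr}m=-\partial_\infty\rho$. So $\psi$ commutes with transfers. ∎

## 5. The Rost transform

We construct the structure on $RE$, keeping track of signs.

Morel's ring homomorphism
$$K^{MW}_*(K)\to\bigoplus_n[\mathbf 1,\mathbb G^n]_K\cong\bigoplus_n[\Sigma^n\mathbf 1,T^n]_K$$
makes $RE(K)$ a module under left multiplication. A matrix $g\in\mathrm{GL}_r(K)$ acts on $T^r$ as $\langle\det g\rangle$ [Mor04, §6]. In particular the symmetry of $T\wedge T$ is $\langle-1\rangle$.

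Transfers are induced by proper pushforward along finite models. Residues are the components of the first differential of the support filtration of $B_q(X,E)$. They depend only on the trait, by functoriality for open and closed immersions.

Let $f\colon X\to S$ be an $S$-scheme and $p\colon Y\to X$ a smooth map, with a basis $\mathbf v=(v_1,\dots,v_r)$ of $\Omega_{Y/X}$. Purity gives
$$\theta_{\mathbf v}\colon p^*f^!E_q=T^r\wedge p^*f^!E_{q-r}\simeq(fp)^!E_{q-r},$$
and hence a map $B_q(X,E)\to B_{q-r}(Y,E)$. These maps are compatible with base change, and with composition when bases are concatenated. On the local groups at a point, a change of basis by $g$ multiplies $\theta$ by $\langle\det g\rangle$. Moving $T^{\deg\alpha}$ past $T^r$ gives
$$\theta_{\mathbf v}(\alpha m)=\langle-1\rangle^{r\deg\alpha}\alpha\,\theta_{\mathbf v}(m).\tag{5.1}$$

We normalize $\theta$ as follows. Take $Y=\mathbf A^1_X$ and $A=f^!E_q$. Up to the factor in (5.1), the operator $\partial\circ[t]\circ\theta_{dt}$ is induced by the equivalence (2.3), followed by $i^!p^*(T\wedge A)\simeq i^!p^!A\simeq A$. These transformations are $\mathrm{SH}(X)$-linear in $A$ and compatible with base change. So the operator is multiplication by an automorphism $\lambda$ of $\mathbf 1_S$, independent of $X$, $q$ and $E$. From now on we replace $\theta_{\mathbf v}$ by $\lambda^{-r}\theta_{\mathbf v}$, which preserves all the properties above.

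For a volume form $v=u\,v_1\wedge\dots\wedge v_r$, define $\operatorname{res}_v=\langle u\rangle\theta_{\mathbf v}$, using a smooth model.

Axioms (M1) and (M2) follow from the properties of $\theta$ and of proper pushforward. Axiom (M3) holds because $[u]$ and $\eta$ have odd degree, and (M4) holds by our normalization. For each $q$, the part of $C(X)$ with $n-\delta(x)=q$ is a line of the first page of the support filtration, which gives (M5). Proper pushforward preserves this filtration and $\theta_{\mathbf v}$ shifts it by $r$. The induced maps on first pages are $f_*$ and $p^*_v$, which gives (M6). Thus $RE\in\mathrm{MW}(S)$.

**Proposition 5.1.** *Let $E\in\mathrm{SH}(S)^\heartsuit$. The first page of the support filtration of $F^E_q(X)$ is $\mathcal C_q^{RE}(X)$, and there are equivalences $F^E_q|_X\simeq\mathcal C^{RE}_q|_X$ inducing this identification. They commute with smooth pullbacks and carry $[u]$ to $[u]\star$.*

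*Proof.* By Theorem A and (2.1), $\Gamma_xF_q^E$ is concentrated in degree $q+\ell(x)$. For a local basis $\mathbf w$ of $\Omega_{X/S}$, the map $c\mapsto\theta_{\mathbf w}(c)\otimes\det\mathbf w$ does not depend on $\mathbf w$. It identifies the first page with $\mathcal C^{RE}_q(X)$. It respects smooth pullbacks by transitivity of $\theta$, and units by (5.1).

Now consider finitely filtered spectra whose $n$-th graded piece is concentrated in degree $n$ for all $n$. Taking the first page is an equivalence from the ∞-category of these to the ordinary category of bounded chain complexes. Its inverse is the stupid filtration. This is the description of the heart of the Beilinson t-structure ([BBD, 3.1.8], [Ari21]).

Apply this equivalence to $F^E_q$ with its support filtration, indexed by $q+\ell$. Smooth pullbacks and multiplication by units are filtered maps, so the result follows. ∎

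## 6. Rigidity

Call a sheaf $F$ on the small site of a smooth $S$-scheme $X$ *$q$-pure* if, for every étale $U\to X$ and every $u\in U$ over $s\in S$:

- **(P1)** $\Gamma_uF$ is concentrated in degree $q+\ell(u)$;
- **(P2)** the Nisnevich stalk of $F$ at $u$ is $(q+\delta(s))$-connective.

By Lemma 4.4, $\mathcal C^M_q|_X$ is $q$-pure. By Proposition 5.1, so is $F_q^E|_X$ for $E$ in the heart.

**Lemma 6.1.** *Let $f\colon Y\to X$ be any morphism in $\mathrm{Sm}_S$. Let $F$ on $X$ and $G$ on $Y$ be $q$-pure. Then the space of maps $f^{-1}F\to G$ is discrete. In particular, homotopy classes of such maps form a Nisnevich sheaf of sets on $Y$.*

*Proof.* Put $A=f^{-1}F$. By (P1) and the support filtration, $F$ is bounded for the standard t-structure on sheaves, and hence so is $A$. Each stalk of $A$ is a stalk of $F$ at a point with the same image in $S$. So $A$ satisfies (P2).

The sheaf $G$ has a finite filtration with graded pieces
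$$G_a(U)=\bigoplus_{u\in U,\ \ell(u)=a}\Gamma_uG.$$
It suffices to show that each $\operatorname{map}(A,G_a)$ is $0$-truncated.

Let $k<q+a$. Since $\ell(u)\le\delta(s)$, condition (P2) shows that the abelian sheaf $\pi_kA$ has zero stalks at all points with $\ell\ge a$. So it is a filtered union of subsheaves $N_Z$, each supported on a closed subset $Z\subset Y$ on which $\ell<a$.

If $j$ is the inclusion of $Y\smallsetminus Z$, then $G_a=j_*j^*G_a$. Hence $\operatorname{map}(N_Z,G_a)=0$, and so $\operatorname{map}(\pi_kA,G_a)=0$. It follows that
$$\operatorname{map}(A,G_a)\simeq\operatorname{map}(\tau_{\ge q+a}A,G_a).$$
This is $0$-truncated, because $G_a$ is $(q+a)$-truncated by (P1).

The same argument applies over every étale $Y$-scheme. Mapping spaces satisfy descent, which gives the last assertion. ∎

Call a sheaf on $\mathrm{Sm}_S$ *$q$-pure* if all its restrictions to small sites are.

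**Lemma 6.2.** *The ∞-category of $q$-pure sheaves on $\mathrm{Sm}_S$ is equivalent to the following ordinary category.*

- *An object consists of a $q$-pure sheaf $F_X$ on each smooth $X$ and a homotopy class $f^*\colon f^{-1}F_X\to F_Y$ for each $f\colon Y\to X$. These classes respect identities and composition, and are invertible for étale $f$.*
- *A morphism is a family of homotopy classes $F_X\to F'_X$ commuting with all $f^*$.*

*Proof.* Let $\mathcal A$ be the category of étale arrows $U\to X$ in $\mathrm{Sm}_S$, with commutative squares as morphisms. The source functor $\mathcal A\to\mathrm{Sm}_S$ has the fully faithful left adjoint $U\mapsto\mathrm{id}_U$. So presheaves on $\mathrm{Sm}_S$ are the presheaves on $\mathcal A$ that invert the maps $\mathrm{id}_U\to(U\to X)$.

The target functor is a cartesian fibration whose fibres are the small sites. So presheaves on $\mathcal A$ are sections of the fibration over $\mathrm{Sm}_S^{\mathrm{op}}$ whose fibre at $X$ consists of presheaves on the small site of $X$ [Lur09, 3.2.2.13]. In its total category, the mapping space from $(X,F)$ to $(Y,G)$ is
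$$\coprod_{f\colon Y\to X}\operatorname{Map}(F,f_*G).$$

Thus sheaves on $\mathrm{Sm}_S$ are the sheaf-valued sections for which $f^{-1}F_X\to F_Y$ is invertible whenever $f$ is étale. By Lemma 6.1, the pairs $(X,F)$ with $F$ $q$-pure span a full subcategory with discrete mapping spaces. Sections with values in it are exactly the data in the statement. ∎

## 7. The Rost transform is fully faithful

By Theorem A, the functors $E\mapsto RE(K)$ are exact on the heart and jointly detect zero objects. Hence $R$ is faithful.

Let $E,E'$ lie in the heart and let $\phi\colon RE\to RE'$ be a morphism. Proposition 5.1 gives maps $\phi\colon F_q^E|_X\to F_q^{E'}|_X$ that commute up to homotopy with smooth pullbacks and with units. We claim that they commute up to homotopy with every pullback.

First take the zero section $i$ of $p\colon\mathbf A^1_X\to X$, with complement $j$. Consider the map of sheaves on $\mathbf A^1_X$
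$$\gamma\colon\Sigma F^E_q\to j_*j^*\Sigma F^E_q\xrightarrow{[t]}j_*j^*F^E_{q+1}\xrightarrow{\partial}\Sigma\, i_*i^!F^E_{q+1}.$$
It underlies a morphism in $\mathrm{SH}(\mathbf A^1_X)$ whose target lies in the image of $i_*$. By adjunction it factors through pullback to the zero section:
$$\gamma=i_*(\tau)\circ i^*,\qquad \tau\colon\Sigma F^E_q|_X\to\Sigma\, i^!F^E_{q+1}.$$
Since $i^*p^*=\mathrm{id}$, we have $\tau=p_*(\gamma)\circ p^*$. This is an equivalence by (2.3).

The same formulas hold for $E'$. Our maps commute with $\gamma$ and $p^*$. So they commute with $\tau$, and hence with $i^*=i_*(\tau)^{-1}\gamma$. By composition, they commute with the zero section of $\mathbf A^n_X$.

Next let $i$ be a section of a smooth map $P\to X$. By Lemma 6.1 the claim is local on $X$. Locally there is an étale map $\varepsilon$ from a neighbourhood of $i(X)$ to $\mathbf A^n_X$ such that $\varepsilon i$ is the zero section. The map $\varepsilon^*$ is an equivalence of sheaves, so the claim holds for $i$.

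Every morphism is its graph, which is such a section, followed by a smooth projection. This proves the claim.

By Lemma 6.2 we obtain maps $F_q^E\to F_q^{E'}$ of sheaves on $\mathrm{Sm}_S$. The sheaves $\Sigma F_q^E$ and
$$F^{E'}_{q+1}(-\times\mathbf G_m)\simeq F^{E'}_{q+1}\oplus\Sigma F_q^{E'}$$
are $(q+1)$-pure. So (2.2) and Lemma 6.2 show that our maps commute with the $\sigma_q$. They therefore define a morphism $g\colon E\to E'$. On first pages $g$ induces the maps given by $\phi$, so $Rg=\phi$.

## 8. The Rost transform is essentially surjective

Let $M\in\mathrm{MW}(S)$ and write $\mathcal C_q=\mathcal C_q^M$. For each $f\colon Y\to X$ in $\mathrm{Sm}_S$ we construct a homotopy class $f^*\colon f^{-1}(\mathcal C_q|_X)\to\mathcal C_q|_Y$. By Lemma 6.1, such classes can be defined and compared locally on $Y$. All chain maps and chain homotopies below commute with étale pullback, so they are defined on sheaves.

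**Step 1: divisors.** Let $i\colon Z=V(t)\to X$ be a divisor that is smooth over $S$. Near a point of $Z$, choose a form $w$ such that $w\wedge dt$ is a volume form on $X$. Put
$$i_t^*\big(m\otimes(w\wedge dt)\big)=\mathrm{sp}_t(m)\otimes w|_Z.$$
This chain map preserves $q$, and by (4.1) it does not depend on $w$.

Its homotopy class does not depend on $t$. For a unit $u$ we have
$$\mathrm{sp}_{ut}=\langle u\rangle\mathrm{sp}_t-[u]\,\partial_Zj^*.$$
The map $\partial_Zj^*$ is null-homotopic, since it equals $\mathrm{pr}_Z\,d-d\,\mathrm{pr}_Z$ for the projection $\mathrm{pr}_Z\colon C(X)\to C(Z)$. The factor $\langle u\rangle$ is cancelled by the equality $d(ut)=u\,dt$ along $Z$.

**Step 2: two divisors.** Let $D_k=V(t_k)$, for $k=1,2$, where $dt_1,dt_2$ are part of a basis of $\Omega_{X/S}$. Put
$$Z=D_1\cap D_2,\qquad D_k^\circ=D_k\smallsetminus Z,\qquad U=X\smallsetminus(D_1\cup D_2).$$
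Let $\beta_k$ be the composite of the boundary maps $C(U)\to C(D_k^\circ)\to C(Z)$. Let $H\colon C(U)\to C(Z)$ be the direct component of $d$. Then $d^2=0$ gives
$$\beta_1+\beta_2+dH+Hd=0.$$
Omitting the restriction to $U$ from the notation, we obtain
$$\mathrm{sp}_{t_2}\mathrm{sp}_{t_1}=-\beta_1[t_2][t_1]\ \simeq\ \beta_2[t_2][t_1]=-\langle-1\rangle\beta_2[t_1][t_2]=\langle-1\rangle\,\mathrm{sp}_{t_1}\mathrm{sp}_{t_2}.$$
Since $dt_2\wedge dt_1=-dt_1\wedge dt_2$, this says that $i^*_{t_2}i^*_{t_1}\simeq i_{t_1}^*i_{t_2}^*$.

**Step 3: closed immersions.** Let $i\colon Z\to X$ be a closed immersion in $\mathrm{Sm}_S$, with ideal $I$. Near $z\in Z$, choose $t_1,\dots,t_c\in I$ lifting a basis of $I\otimes k(z)$. The schemes $V(t_1,\dots,t_k)$ are smooth near $z$, and we put
$$i^*=i^*_{t_c}\cdots i^*_{t_1}.$$

By the exchange lemma for bases, any two choices are linked near $z$ by permutations and by replacements of the last element. Steps 2 and 1 show that these moves preserve the homotopy class. By Lemma 6.1, the local classes glue to a class $i^*$.

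These classes have the following properties, each checked locally.

- **(a)** They respect composition of closed immersions: concatenate the equations.
- **(b)** They commute with smooth base change. For a divisor, the factor $\langle-1\rangle^r$ in (4.1) is cancelled by $dt\wedge v=(-1)^rv\wedge dt$.
- **(c)** If $i$ is a section of a smooth map $p$, then $i^*p^*=\mathrm{id}$. The $t_k$ define an étale map to $\mathbf A^c_Z$ near $Z$, and we apply (4.2) $c$ times.
- **(d)** They commute with $[u]\star$. For a divisor, the factor $\langle-1\rangle$ in (4.1) is cancelled by the drop in relative dimension.

**Step 4: all morphisms.** Factor $f=pi$ with $i$ a closed immersion and $p$ smooth, and put $f^*=i^*p^*$.

Two factorizations are dominated by their fibre product. So independence of the choice reduces to the identity $i^*\pi^*=(\pi i)^*$, where $\pi\colon P'\to P$ is smooth and both $i\colon Y\to P'$ and $\pi i$ are closed immersions. To prove it, factor $i$ as $Y\to Y\times_PP'\to P'$ and apply (a), (b) and (c) in turn.

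For composable maps $g\colon Z\to Y$ and $f\colon Y\to X$, use the graph factorizations. Apply (b) to the base change of the graph of $f$ along $Z\times Y\times X\to Y\times X$. Together with (a), this rewrites $g^*f^*$ as the pullback attached to the factorization $Z\to Z\times Y\times X\to X$ of $fg$. Hence $g^*f^*=(fg)^*$.

By Lemma 6.2, there is a sheaf $F_q$ on $\mathrm{Sm}_S$ with $F_q|_X\simeq\mathcal C_q|_X$ and with these pullbacks. For smooth maps they are the original pullbacks.

**Step 5: the spectrum.** Apply Lemma 4.3 locally, where $\omega$ is trivial. It shows that $F_q$ is $\mathbf A^1$-invariant, and that on each small site
$$(\mathrm{pr}^*,[t]\star\mathrm{pr}^*)\colon F_{q+1}\oplus\Sigma F_q\to F_{q+1}(-\times\mathbf G_m)$$
is an equivalence. In particular the target is $(q+1)$-pure.

By (d) and Lemma 6.2, $[t]\star\mathrm{pr}^*$ is a map of sheaves on $\mathrm{Sm}_S$. Its pullback along the unit section is $[1]\star=0$. It therefore gives an equivalence $\sigma_q\colon\Sigma F_q\to\Omega_{\mathbb G}F_{q+1}$. We obtain $E\in\mathrm{SH}(S)$ with $F_q^E=F_q$. By (2.2) and (d), a unit $u$ acts on these sheaves by $[u]\star$.

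Each $\Gamma_xF_q$ is concentrated in degree $q+\ell(x)$. So $E$ lies in the heart, by (2.1) and Theorem A.

The first page of the support filtration of $F_q(X)$ is $\mathcal C_q^M(X)$ by construction, and it is $\mathcal C_q^{RE}(X)$ by Proposition 5.1. Both identifications respect smooth pullbacks and units. Lemma 4.5 now gives $RE\cong M$. This proves Theorem B. ∎

## 9. Proof of Corollary C

Let $\mathcal K\subset\mathrm{SH}(S)$ be the nonnegative part of Morel's t-structure, generated by the objects $\mathbb G^n\wedge\Sigma^\infty X_+$ with $p\colon X\to S$ smooth. We have $\Sigma^\infty X_+\wedge E\simeq p_!p^!E$. The functor $p^!$ is t-exact by Theorem A, and $p_!$ preserves the generators. Hence
$$\mathcal K\wedge\mathrm{SH}(S)_{\ge0}\subset\mathrm{SH}(S)_{\ge0}.\tag{9.1}$$

Let $A\in\mathcal K$ be a commutative ring spectrum. The perverse homotopy t-structure on $A$-modules is generated by the free modules on our generators. The forgetful functor is conservative. It is left t-exact by adjunction and right t-exact by (9.1).

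By the Barr–Beck theorem, the heart is the category of algebras over the monad $\tau_{\le0}(A\wedge-)$ on $\mathrm{SH}(S)^\heartsuit$. By (9.1), this functor depends only on the truncation $A_{\le0}$ for Morel's t-structure.

**Part 1.** The category $\mathrm D_{\mathbf A^1}(S,\Lambda)$ consists of the modules over the constant Eilenberg–MacLane spectrum of $\Lambda$. The monad is $\Lambda\otimes_{\mathbb Z}-$, so Theorem B gives the result.

**Part 2.** We have $(\mathbf 1/\eta)_{\le0}\simeq\mathrm{MGL}_{\le0}$ by [Hoy15, Theorem 3.8]. The spectrum $\mathrm M\mathbb Z$ is oriented and stable under base change [Spi18]. We claim that the fibre of $\mathrm{MGL}\to\mathrm M\mathbb Z$ lies in $\Sigma\mathcal K$.

Membership in $\Sigma\mathcal K$ is preserved by pullback and is detected on residue fields [BH21, Proposition B.3]. So we may work over a prime field. There $\mathrm M\mathbb Z=s_0\mathbf 1$ [Lev08], and $s_0\mathbf 1=s_0\mathrm{MGL}$ because the cofibre of the unit is $1$-effective. The fibre is therefore the effective cover $f_1\mathrm{MGL}$.

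The effective spectrum $\mathbb G^{-1}\wedge f_1\mathrm{MGL}$ has the same weight-zero homotopy sheaves as $\mathbb G^{-1}\wedge\mathrm{MGL}$. They vanish in negative degrees, and in degree zero the sheaf is $K^{MW}_{-1}/\eta=0$. An effective spectrum with this vanishing lies in $\Sigma\mathcal K$ [Bac17, Proposition 4]. This proves the claim.

For both rings the monad is thus $E\mapsto E/\eta E$, and its unit is the quotient map. Its algebras form the full subcategory where $\eta=0$.

**Part 3.** Let $\mathrm{MW}'(S)$ be the category of [DFJ22, Definitions 1.1.1 and 1.2.2]. We read those definitions with the usual conventions: determinants are graded lines, and the residue of a singular trait is computed on its normalization. Compared with Definition 4.1, they also include restrictions along inseparable extensions and further rules.

We use two results of that paper, here and nowhere else:

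- proper pushforwards and smooth pullbacks commute with $d$, while $[u]$ and $\eta$ anticommute with it [DFJ22, Proposition 1.4.6];
- the Rost transform of a motivic spectrum carries the full structure of an object of $\mathrm{MW}'(S)$ [DFJ22, Theorem 3.3.4].

The first result and the axioms give a faithful forgetful functor $U\colon\mathrm{MW}'(S)\to\mathrm{MW}(S)$. It is also full. Indeed, their rule (R3d′) expresses restriction along $K[t]/(P)$, for $P$ irreducible, as $\partial_P\circ[P]\circ\operatorname{res}_{K(t)/K}$. Every finitely generated extension is a tower of such extensions and separable ones.

By the second result, $R$ factors through $U$. By Theorem B, $U$ is therefore essentially surjective, and so it is an equivalence. ∎
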